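\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Tight Bounds on the\\ Redundancy of Huffman Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Yeung conjectured a formula for the largest redundancy of a binary Huffman code when the probability of one source symbol is given. Mohajer, Pakzad and Kakhbod proved it by combining three earlier theorems on Huffman codes. We give a short, self-contained proof, which uses only Kraft's inequality, the optimality of the Huffman code, and the convexity of $x\log x$.

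We also derive the tight lower bounds of the same authors from Jensen's inequality, and obtain the tight upper bound for every larger code alphabet.
\end{abstract}

\begin{IEEEkeywords}
Huffman code, Kraft sum, redundancy, Shannon code.
\end{IEEEkeywords}

\section{Introduction}
Let a source have a finite alphabet of $N\geq 2$ symbols, with probabilities $\bP=(u_1,\dots,u_N)$. A $D$-ary \emph{prefix-free code} $\cC$ assigns to each symbol a nonempty word over $\{0,\dots,D-1\}$, so that the word of one symbol never begins the word of another. If the word of the $i$-th symbol has length $l_\cC(i)$, the \emph{redundancy} of the code is
\begin{equation}
\cR(\cC):=\sum_{i=1}^N u_i\, l_\cC(i)+\sum_{i=1}^N u_i\log_D u_i ,
\end{equation}
that is, its average length minus the source entropy. Huffman's algorithm \cite{Huffman52} minimizes this quantity over all prefix-free codes, and we write $\cR^*(\bP)$ for the minimum. Codes are binary and logarithms are in base $2$ whenever $D$ is not mentioned.

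One always has $0\leq \cR^*(\bP)\leq 1$, and much work has gone into narrowing this interval when part of $\bP$ is known. In terms of the largest probability, upper bounds were given by Gallager \cite{Gallager78}, Johnsen \cite{Johnsen80} and Manstetten \cite{Manstetten92}, among others, and the tight lower bound by Montgomery and Abrahams \cite{MA87}. Capocelli and De Santis \cite{CD91} treated the same problem for $D$-ary codes.

Ye and Yeung \cite{YY02} assumed only that \emph{some} symbol, of unknown rank, has probability $p$. They proved an upper bound that is tight except when $\pi_0<p<0.5$, where $\pi_0\simeq 0.18$, and conjectured the correct bound for the remaining range. The conjecture is the main theorem of Mohajer, Pakzad and Kakhbod \cite{MPK12}, who also found the tight lower bound for every $D$. Their proof of the conjecture, the only one known to us, builds on theorems from \cite{Johnsen80}, \cite{Manstetten92} and \cite{YY02}. Blanes \emph{et al.} \cite{Blanes18} later studied lower bounds with several known probabilities.

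Here we prove the conjectured bound for all $p$ at once, without using any earlier bound on Huffman codes. Its two branches come from two explicit codes, in which the known symbol has length $1$ and length $2$. The plan of reserving a codeword for that symbol and using a Shannon-type code for the others is due to Ye and Yeung.\footnote{Our description of \cite{YY02} follows the accounts in \cite{MPK12} and \cite{Baer08}.} Our contribution is the following way of making room for a word of length $2$. Either the Shannon code already leaves a quarter of the code space unused, or its redundancy is below half a bit. In the second case, another half bit is enough to free that quarter.

Section~\ref{sec:prelim} fixes the notation and proves this observation as a lemma. The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:up} completes the proof of the upper bound. The lower bound is proved in Section~\ref{sec:low}, and the upper bound for $D\geq3$ in Section~\ref{sec:D}; neither is needed for the main theorem. Section~\ref{sec:con} concludes.

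\section{Notations and Preliminaries}\label{sec:prelim}
We use Kraft's inequality in its standard form \cite[Theorem~5.2.1]{CT06}: positive integers $l_1,\dots,l_n$ are the lengths of a $D$-ary prefix-free code if and only if $\sum_i D^{-l_i}\leq1$.

Given a source containing a symbol of probability $p<1$, write
\[
\bP=\big(p,\,(1-p)q_1,\dots,(1-p)q_n\big),
\]
so that $\bQ=(q_1,\dots,q_n)$ is the conditional distribution of the other $n=N-1$ symbols. We may assume that every $q_i$ is positive.\footnote{For fixed $N$, the function $\cR^*$ is a minimum of finitely many continuous functions, one for each possible Huffman tree. Hence our bounds extend by continuity to sources with some $q_i=0$.} The Kraft sum of lengths $l_1,\dots,l_n$, and their redundancy for $\bQ$, are
\[
K:=\sum_{i=1}^n D^{-l_i},\qquad \rho:=\sum_{i=1}^n q_i\log_D\big(q_iD^{l_i}\big).
\]
Let $\sH_D(p):=-p\log_Dp-(1-p)\log_D(1-p)$, with $0\log_D0:=0$, and let $\sH:=\sH_2$.

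A prefix-free code $\cC$ for $\bP$ with lengths $m,l_1,\dots,l_n$ exists exactly when $D^{-m}+K\leq1$. Its average length is $mp+(1-p)\sum_i q_il_i$, and the entropy of $\bP$ is $\sH_D(p)-(1-p)\sum_i q_i\log_Dq_i$. Subtracting gives
\begin{equation}\label{eq:split}
\cR(\cC)=mp-\sH_D(p)+(1-p)\rho .
\end{equation}

The next lemma is the only substantial step in the proof of the main theorem.

\begin{lemma}\label{lem:key}
Every distribution $\bQ$ has a binary prefix-free code with $\rho\leq 1$ and $K\leq \frac34$.
\end{lemma}

\begin{IEEEproof}
Take the Shannon-type lengths $l_i:=\lfloor-\log q_i\rfloor+1$, and put $r_i:=q_i2^{l_i}\in(1,2]$. Then $K=\sum_i q_i/r_i<1$, so there is a prefix-free code with these lengths, and $\rho=\sum_i q_i\log r_i\leq1$. If $K\leq\frac34$, we are done.

Suppose that $K>\frac34$. On $[1,2]$ the convex function $r\log r$ lies below its chord $2(r-1)$. Therefore
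\begin{equation}\label{eq:chord}
\rho=\sum_i 2^{-l_i}\,r_i\log r_i\;\leq\; 2\sum_i 2^{-l_i}(r_i-1)=2(1-K)<\tfrac12 .
\end{equation}
After exchanging the letters $0$ and $1$ if necessary, the codewords that begin with $1$ have total probability at most $\frac12$. Replace each such word $1w$ by $10w$. This adds at most $\frac12$ to the average length, so the new code has redundancy below $1$. The new code stays prefix-free when the word $11$ is added to it, so its Kraft sum is at most $\frac34$.
\end{IEEEproof}

\begin{remark}
Estimates of redundancy that involve the unused space $1-K$, as \eqref{eq:chord} does, go back at least to Khodak \cite{Khodak}. The statement of Lemma~\ref{lem:key} is close to a fact from the theory of fix-free codes, namely that the $3/4$-conjecture implies a one-bit bound on their redundancy (see \cite{KKG15}). We have not compared the arguments, and claim no priority for the statement of the lemma.
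\end{remark}

\section{Main Results}\label{sec:results}
The main theorem is the bound conjectured in \cite{YY02} and first proved in \cite[Theorem~1]{MPK12}. In all three statements below, nothing is assumed about the rank of $p$ among the source probabilities.

\begin{theorem}[Tight Upper Bound]\label{th:max}
Let $0\leq p<1$. If a finite source $\bP$ has a symbol of probability $p$, then its binary Huffman code satisfies
\begin{equation}
\cR^*(\bP)\leq R_{\max}(p):=
\begin{cases}
2-p-\sH(p), & 0.5\leq p<1,\\
1+p-\sH(p), & 0\leq p<0.5.
\end{cases}
\end{equation}
For each $p$, there are such sources with $\cR^*(\bP)$ arbitrarily close to $R_{\max}(p)$.
\end{theorem}

The companion lower bounds, \cite[Theorems~2 and~3]{MPK12}, can be stated together.

\begin{theorem}[Tight Lower Bound]\label{th:min}
Let $D\geq2$ and $0<p<1$, and for $t>0$ put
\[
\varphi(t):=tp-\sH_D(p)-(1-p)\log_D\big(1-D^{-t}\big).
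\]
Let $R_{\min,D}(p)$ be the least value of $\varphi$ on the positive members of $\{\lfloor-\log_Dp\rfloor,\lceil-\log_Dp\rceil\}$. If a finite source $\bP$ has a symbol of probability $p$, then its $D$-ary Huffman code satisfies $\cR^*(\bP)\geq R_{\min,D}(p)$. For each $p$, some such source attains equality.
\end{theorem}

The upper bound in \cite{MPK12} concerns binary codes only. The present method also gives the following counterpart, of which we know no earlier statement.

\begin{theorem}[Tight $D$-ary Upper Bound]\label{th:maxD}
Let $D\geq3$ and $0\leq p<1$. If a finite source $\bP$ has a symbol of probability $p$, then its $D$-ary Huffman code satisfies $\cR^*(\bP)\leq 1-\sH_D(p)$. For each $p$, some such source attains equality.
\end{theorem}

\section{Upper Bound}\label{sec:up}
For comparison, we first recall how Theorem~\ref{th:max} is obtained in \cite{MPK12}. The bound of \cite{YY02} reduces the problem to $\pi_0<p<0.5$. The bounds of \cite{Manstetten92} then handle the sources whose largest probability is at most about $0.491$. For the other sources, a theorem of \cite{Johnsen80} determines the top of the Huffman tree. The tree is decomposed there, and the bound of \cite{YY02} is applied again to a subtree. This leaves two cases, one of which ends with the numerical comparison $0.410<0.415$. In the proof below, Lemma~\ref{lem:key} replaces all of these steps.

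\begin{IEEEproof}[Proof of Theorem~\ref{th:max}]
Let $l_1,\dots,l_n$ be the lengths given by Lemma~\ref{lem:key}. Both
\[
(2,\,l_1,\dots,l_n)\qquad\text{and}\qquad(1,\,l_1+1,\dots,l_n+1)
\]
satisfy Kraft's inequality, so both are the lengths of prefix-free codes for $\bP$. The Huffman code is at least as good as either of them. Hence \eqref{eq:split} and $\rho\leq1$ give
\begin{align*}
\cR^*(\bP)&\leq 2p-\sH(p)+(1-p)\rho\leq 1+p-\sH(p),\\
\cR^*(\bP)&\leq p-\sH(p)+(1-p)(\rho+1)\leq 2-p-\sH(p).
\end{align*}
This proves the bound.

For tightness, we use the three-symbol sources of \cite{MPK12}. Let $\bP=(p,\,1-p-\epsilon,\,\epsilon)$ with $0<\epsilon<(1-p)/2$. The Huffman code gives length $1$ to a most likely symbol and length $2$ to the other two, so its average length is $2-\max\{p,1-p-\epsilon\}$. As $\epsilon\to0$ the entropy tends to $\sH(p)$, and thus
\[
\cR^*(\bP)\longrightarrow 2-\max\{p,1-p\}-\sH(p)=R_{\max}(p),
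\]
as required.
\end{IEEEproof}

\begin{remark}
In the construction of \cite{YY02}, room for the known symbol is made by rescaling the other probabilities before rounding. For a reserved word of length $2$ this gives the lengths $\lceil-\log(3q_i/4)\rceil$, for which the termwise estimate is $\rho<1+\log\frac43$. Lemma~\ref{lem:key} makes the room after rounding, and saves the term $\log\frac43$.
\end{remark}

\section{Lower Bound}\label{sec:low}
In \cite{MPK12}, Theorem~\ref{th:min} is proved by reducing to a canonical family of Huffman trees and solving the Karush--Kuhn--Tucker conditions. We follow instead the idea, used in \cite[Section~II]{Blanes18}, of bounding the redundancy of each fixed prefix-free code. Jensen's inequality takes the place of the Lagrange multipliers used there.

\begin{IEEEproof}[Proof of Theorem~\ref{th:min}]
Let $m,l_1,\dots,l_n$ be the lengths of the Huffman code for $\bP$. By the concavity of the logarithm and Kraft's inequality,
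\begin{equation}\label{eq:jensen}
\rho=-\sum_i q_i\log_D\frac{D^{-l_i}}{q_i}\geq-\log_DK\geq-\log_D\big(1-D^{-m}\big).
\end{equation}
So \eqref{eq:split} gives $\cR^*(\bP)\geq\varphi(m)$. Since $\varphi'(t)=(pD^t-1)/(D^t-1)$, the function $\varphi$ decreases up to $t=-\log_Dp$ and increases afterwards. Its minimum over the positive integers is therefore $R_{\min,D}(p)$, which proves the bound.

For tightness, let $m$ now be a minimizing integer. For each $j=1,\dots,m$, take $D-1$ symbols with length $l_i=j$ and conditional probability $q_i=D^{-j}/(1-D^{-m})$. Then $K=(D-1)\sum_{j=1}^mD^{-j}=1-D^{-m}$, so the $q_i$ sum to one and $m,l_1,\dots,l_n$ are the lengths of a prefix-free code. Equality holds throughout \eqref{eq:jensen}, so this code has redundancy $R_{\min,D}(p)$. The Huffman code is no worse by optimality, and no better by the bound just proved.
\end{IEEEproof}

\begin{remark}
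The equality conditions in \eqref{eq:jensen} also identify the extremal sources. A source with positive probabilities attains $R_{\min,D}(p)$ if and only if, for some minimizing $m$, every $(1-D^{-m})q_i$ is an integer power of $D$.
\end{remark}

\section{Extension to the $D$-ary Huffman Codes}\label{sec:D}
With three or more code letters, one can make room for a word of length $1$ while keeping $\rho\leq1$.

\begin{lemma}\label{lem:D}
For $D\geq3$, every distribution $\bQ$ has a $D$-ary prefix-free code with $\rho\leq1$ and $K\leq1-1/D$.
\end{lemma}

\begin{IEEEproof}
Put $l_i:=\lfloor-\log_Dq_i\rfloor+1$ and $r_i:=q_iD^{l_i}\in(1,D]$. As in Lemma~\ref{lem:key}, $K<1$ and $\rho\leq1$, so we may suppose that $K>1-1/D$.

Order the symbols so that $l_1\leq\dots\leq l_n$. Both $1/D$ and $\sum_{k<i}D^{-l_k}$ are integer multiples of $D^{-l_i}$, so the partial sums of $K$ cannot jump over a multiple of $1/D$. Hence there are disjoint sets of symbols $A_1,\dots,A_{D-1}$, each with Kraft sum exactly $1/D$. Let $A$ be their union, and let $a:=\sum_{i\in A}q_i$. We use the chord bound $r_i\log_Dr_i\leq\frac{D}{D-1}(r_i-1)$ for $i\in A$, and $\log_Dr_i\leq1$ for $i\notin A$. This gives
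\[
\rho\leq\frac{D}{D-1}\Big(a-\frac{D-1}{D}\Big)+(1-a)=\frac{a}{D-1}.
\]
Some $A_j$ has probability at least $a/(D-1)$. Add $1$ to the length of every symbol outside this $A_j$. The redundancy grows by at most $1-a/(D-1)$, and so remains at most $1$. The Kraft sum becomes
\[
\frac1D+\frac1D\Big(K-\frac1D\Big)<\frac2D\leq1-\frac1D,
\]
where the last step uses $D\geq3$. Kraft's inequality now provides the code.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:maxD}]
Give the known symbol the length $m=1$, and the other symbols the lengths of Lemma~\ref{lem:D}. Kraft's inequality holds, and \eqref{eq:split} gives
\[
\cR^*(\bP)\leq p-\sH_D(p)+(1-p)=1-\sH_D(p).
\]
The source $(p,1-p)$, whose two codewords have length $1$, attains equality.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}
The bound conjectured by Ye and Yeung follows from the fact that a Shannon code with a large Kraft sum has small redundancy. No structural property of Huffman trees and no numerical estimate is needed. The two codes used in the proof depend only on the conditional distribution $\bQ$, which is why all values of $p$ are handled together. The same idea gives the tight upper bound for $D\geq3$. Combined with the lower bound of \cite{MPK12}, this determines both extremes of the Huffman redundancy, given one symbol probability, for every code alphabet.

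\begin{thebibliography}{99}

\bibitem{Huffman52}
D.~A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol.~40, no.~9, pp.~1098--1101, 1952.

\bibitem{Gallager78}
R.~G. Gallager, ``Variations on a theme by Huffman,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~6, pp.~668--674, 1978.

\bibitem{Johnsen80}
O.~Johnsen, ``On the redundancy of binary Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, no.~2, pp.~220--222, 1980.

\bibitem{Manstetten92}
D.~Manstetten, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~1, pp.~144--151, 1992.

\bibitem{MA87}
B.~L. Montgomery and J.~Abrahams, ``On the redundancy of optimal binary prefix-condition codes for finite and infinite sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~1, pp.~156--160, 1987.

\bibitem{CD91}
R.~M. Capocelli and A.~De~Santis, ``A note on $D$-ary Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, pp.~174--179, 1991.

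\bibitem{YY02}
C.~Ye and R.~W. Yeung, ``A simple upper bound on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, pp.~2132--2138, 2002.

\bibitem{MPK12}
S.~Mohajer, P.~Pakzad, and A.~Kakhbod, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6737--6746, 2012; arXiv:cs/0508039.

\bibitem{Blanes18}
I.~Blanes, M.~Hern\'andez-Cabronero, J.~Serra-Sagrist\`a, and M.~W. Marcellin, ``Lower bounds on the redundancy of Huffman codes with known and unknown probabilities,'' arXiv:1809.05454.

\bibitem{Baer08}
M.~B. Baer, ``Tight bounds on minimum maximum pointwise redundancy,'' arXiv:0809.1264.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Khodak}
G.~L. Khodak, ``Redundancy estimates for word-based encoding of sequences produced by a Bernoulli source,'' 1972; English translation, arXiv:0712.0097.

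\bibitem{KKG15}
S.~Kheradmand, M.~Khosravifard, and T.~A. Gulliver, ``The redundancy of an optimal binary fix-free code is not greater than 1 bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\end{thebibliography}

\end{document}
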